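\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\R{\mathbb R}
\newcommand\dd{\,\mathrm d}
\newcommand\gs{\sigma}
\newcommand\ts{\tilde\sigma}
\newcommand\gf{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\hmu{\hat\mu}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\ind[1]{\mathbf 1[#1]}

\begin{document}

\title{Poset limits and the emergence of Minkowski space}
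\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one mean value identity, which refers only to order and volume,
singles out the causal diamonds of Minkowski space among all poset limits.
No topology, dimension or scaling law is assumed. As consequences, the
Minkowski diamond of each dimension is determined by finitely many subposet
densities, and it is the limit of an explicit Gibbs distribution on the set of
all posets with $n$ elements.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sintro}

Limits of finite posets were first considered by Brightwell and Georgiou
\cite{BG}, and their general theory is due to Janson \cite{J}; see also
Hladk\'y, M\'ath\'e, Patel and Pikhurko \cite{HMPP}. The original motivation
was the proposal of Bombelli, Lee, Meyer and Sorkin \cite{BLMS} that spacetime
is a discrete poset, in which the order is causality and the number of elements
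is volume.

It is easy to pass from a spacetime to a poset by sampling points. The
difficulty is to pass in the other direction. Almost all finite posets have
three layers \cite{KR}, and the limits of the classical sequential growth
models are semiorders \cite{BG}; neither resembles a spacetime. Brightwell and
Luczak \cite{BL} describe as the ``ultimate prize'' a simple and natural random
model, defined without any manifold, whose samples resemble four-dimensional
Minkowski space, and they note that no candidate is known. Behind this lies a
deterministic question, \emph{cf.}\ Carlip \cite{C}: which intrinsic property
of a large poset forces it to be a spacetime? We answer this question for flat
spacetime, in the sense of poset limits, and obtain a random model from the
answer.

We recall what we need from \cite{J}. For finite posets $Q$ and $P$, let
$t(Q,P)$ be the probability that a uniformly random map $Q\to P$ preserves the
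strict order. A sequence $(P_n)$ with $|P_n|\to\infty$ \emph{converges} if
every $t(Q,P_n)$ does. A \emph{kernel} on a probability space $(S,\mu)$ is a
measurable $W:S^2\to[0,1]$ such that $W(x,x)=0$ and
\begin{equation}\label{kernel}
 W(x,y)W(y,z)>0\implies W(x,z)=1.
\end{equation}
We write $x\prec y$ if $W(x,y)>0$; this is a strict partial order. A kernel
represents the poset limit $\Pi_W$ given by
\[
 t(Q,\Pi_W)=\int_{S^{|Q|}}\prod_{i<_Qj}W(x_i,x_j)\prod_i\dd\mu(x_i).
\]
Every limit of a convergent sequence is represented by some kernel, which may
be taken on $[0,1]$ with Lebesgue measure \cite[Theorems 1.7 and 1.9]{J}. The
limits form a compact metrizable space $\mathcal P_\infty$, with the topology
generated by the functions $t(Q,\cdot)$. A finite poset $P$ with the uniform
measure carries the kernel $W_P(x,y)=\ind{x<_Py}$, which has the same densities
as $P$.

\begin{example}\label{EM}
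Let $d\ge1$. On $\R^d$, let $\ip{x,y}=x_0y_0-x_1y_1-\dots-x_{d-1}y_{d-1}$,
$q(x)=\ip{x,x}$ and $e=(1,0,\dots,0)$. Put $x<y$ if $q(y-x)>0$ and $y_0>x_0$.
The \emph{Minkowski diamond} is $D_d=\{x:0<x<e\}$, with normalized Lebesgue
measure $\lambda$. We denote the kernel $\ind{x<y}$ on $D_d$ by $W_d$ and its
poset limit by $\Pi_d$. Thus $\Pi_d$ is the a.s.\ limit of the poset formed by
$n$ independent uniform points in $D_d$. If $x<y$, the interval between $x$ and
$y$ has measure $q(y-x)^{d/2}$.
\end{example}

Given any kernel, adjoin to $S$ a least element $\bot$ and a greatest element
$\top$, with $W(\bot,x)=W(x,\top)=W(\bot,\top)=1$ and all other new values $0$.
Let $\hmu=\mu+\delta_\bot+\delta_\top$. The \emph{volume} between $x$ and $y$
is
\[
 V(x,y)=\int_SW(x,z)W(z,y)\dd\mu(z).
\]
We write $x\ll y$ if $V(x,y)>0$. In this case, $\mu_{xy}$ denotes the
probability measure $W(x,z)W(z,y)\dd\mu(z)/V(x,y)$, the uniform distribution on
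the interval.

\begin{definition}\label{Dlaw}
Let $F$ be an increasing homeomorphism of $[0,1]$, let $0<c<\frac12$, and put
$\gs(x,y)=F(V(x,y))$. The kernel $W$ satisfies the \emph{barycentre law} with
parameters $(F,c)$ if, for $x\ll y$,
\begin{align}
 \int\gs(w,z)\dd\mu_{xy}(z)&=\tfrac12\gs(w,x)+\tfrac12\gs(w,y)-c\,\gs(x,y),
 &&w\preceq x,\label{law1}\\
 \int\gs(z,w)\dd\mu_{xy}(z)&=\tfrac12\gs(x,w)+\tfrac12\gs(y,w)-c\,\gs(x,y),
 &&w\succeq y.\label{law2}
\end{align}
More precisely, for $\hmu^2$-a.e.\ pair $x\ll y$ we require \eqref{law1} for
$w=x$ and for $\hmu$-a.e.\ $w\prec x$, and similarly for \eqref{law2}.
\end{definition}

If $\gs$ is read as a squared distance, this is Apollonius' formula for the
median of a triangle, with the midpoint of a side replaced by a random point
of the interval. Our main result is that the law has no solutions other than
Minkowski space.

\begin{theorem}\label{T1}
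A kernel $W$ satisfies the barycentre law with parameters $(F,c)$ if and only
if there is an integer $d\ge1$ such that
\begin{equation}\label{param}
 F(v)=v^{2/d},\qquad c=\frac{d}{2d+4},
\end{equation}
and $\Pi_W=\Pi_d$.
\end{theorem}

Thus the manifold, its finite integer dimension, the Lorentzian signature and
Lebesgue measure all follow from \eqref{law1}--\eqref{law2}.

To apply this to finite posets, we measure the failure of the law. Let
\[
 R(w;x,y)=\int_SW(x,z)W(z,y)
 \bigl(\gs(w,z)-\tfrac12\gs(w,x)-\tfrac12\gs(w,y)+c\,\gs(x,y)\bigr)\dd\mu(z),
\]
and
\begin{equation}\label{action}
 A^-(W)=\iint\Bigl(R(x;x,y)^2+\int W(w,x)R(w;x,y)^2\dd\hmu(w)\Bigr)
 \dd\hmu(x)\dd\hmu(y).
\end{equation}
The \emph{action} is $A(W)=A^-(W)+A^-(W^*)$, where $W^*(x,y)=W(y,x)$. It
vanishes exactly when the barycentre law holds. We write $A_d$ for the action
with the parameters \eqref{param}, and $A_d(P)=A_d(W_P)$. This is an explicit
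function of the cardinalities of the intervals of $P$. For $d=4$, for example,
$c=1/3$ and $\gs(x,y)$ is the square root of the proportion of elements lying
between $x$ and $y$.

The action involves roots of volumes, but these can be eliminated. In the
language of Lov\'asz and Szegedy \cite{LSff}, Minkowski space is \emph{finitely
forcible}.

\begin{theorem}\label{T2}
For every $d\ge1$ there is an integer $k(d)$ such that $\Pi_d$ is the only
$\Pi\in\mathcal P_\infty$ with $t(Q,\Pi)=t(Q,\Pi_d)$ for all posets $Q$ with
$|Q|\le k(d)$. One may take $k(2)=7$.
\end{theorem}

This gives an analogue for spacetime of the theorem of Chung, Graham and Wilson
\cite{CGW} on quasirandom graphs.

\begin{theorem}\label{T3}
Let $d\ge1$, and let $P_n$ be arbitrary finite posets with $|P_n|\to\infty$.
The following are equivalent.
\begin{enumerate}
\item\label{T3a} $P_n\to\Pi_d$.
\item\label{T3b} $A_d(P_n)\to0$.
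\item\label{T3c} $t(Q,P_n)\to t(Q,\Pi_d)$ whenever $|Q|\le k(d)$.
\item\label{T3d} There are maps $\psi_n:P_n\to D_d$ such that the images of the
uniform measures converge weakly to $\lambda$, and
$x<_{P_n}y\iff\psi_n(x)<\psi_n(y)$ for all but $o(|P_n|^2)$ pairs $(x,y)$.
\end{enumerate}
\end{theorem}

Finally, let $P(n,d,\beta)$ be the random element of the set of \emph{all}
partial orders on $\{1,\dots,n\}$ that takes the value $P$ with probability
proportional to $\exp(-\beta n^2A_d(P))$.

\begin{theorem}\label{T4}
Let $d\ge1$. For every neighbourhood $U$ of $\Pi_d$ in the space of finite
posets and their limits, there are $\beta_0$ and $n_0$ such that
\[
 \P\bigl(P(n,d,\beta)\notin U\bigr)\le e^{-n^2},
 \qquad\beta\ge\beta_0,\ n\ge n_0.
\]
In particular, if $\beta_n\to\infty$, however slowly, then
$P(n,d,\beta_n)\to\Pi_d$ a.s.
\end{theorem}

For $d=4$ this is a model of the kind asked for in \cite{BL}, provided that
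resemblance is understood as convergence in the sense of poset limits. We make
no claim about the structure of the samples on the scale of single elements,
and we do not claim that $A_4$ is the action of gravity.

\begin{remark}\label{Rearlier}
The closest earlier results either restrict the competing posets in advance or
exclude only some of them. Brightwell, Henson and Surya \cite{BHS} obtained the
flat two-dimensional diamond from the uniform measure on posets of order
dimension at most $2$. The theorem of Kr\'al' and Pikhurko \cite{KP} forces the
uniform measure on the square by finitely many densities, but there the two
coordinate orders are given. Loomis and Carlip \cite{LC} and Carlip, Carlip and
Surya \cite{CCS} showed that large classes of layered posets are suppressed in
the oscillatory sum defined by the discrete Einstein--Hilbert action; whether
other non-geometric posets survive is left open \cite{C}. Glaser and Surya
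\cite{GS} proposed interval counts as a test of flatness. Braun \cite{Braun}
proved that the laws of all finite samples determine a spacetime within a class
of spacetimes, and Madsen \cite{Madsen} studies uniqueness of embeddings at
finite density. In our results the competitors are all posets, and the
manifold has to be constructed.
\end{remark}

The idea of the proof of Theorem~\ref{T1} is that a long random chain between
two points is nearly a straight line. The law determines the mean of the chain,
and a size-biasing argument shows that the chain has no jumps. Once straight
lines exist, we construct an inner product by polarization, in the spirit of
Jordan and von Neumann \cite{JvN}. Recovering proper time from volume goes back
to Myrheim \cite{Myrheim}, and Johnston \cite{Johnston} used polarization to
compute coordinates of posets sampled from Minkowski space.

Section~\ref{Sprel} contains preliminaries. Theorem~\ref{T1} is proved in
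Sections~\ref{Schains}--\ref{Slorentz}, Theorem~\ref{T2} in
Section~\ref{Sforce}, and Theorems~\ref{T3} and~\ref{T4} in
Section~\ref{Sfinite}. Section~\ref{Sfurther} gives an example and two
problems.

\section{Preliminaries}\label{Sprel}

By \eqref{kernel}, $x\ll y$ implies $W(x,y)=1$, and
\[
 w\preceq x,\ y\preceq w'\implies V(x,y)\le V(w,w').
\]
We use these facts without comment. The \emph{dual} of a statement is obtained
by reversing the order.

A \emph{rooted density} is a finite linear combination of expressions
\[
 f(x_1,\dots,x_m)=\int\prod_{ij\in H}W(x_i,x_j)
 \dd\mu(x_{m+1})\cdots\dd\mu(x_l),
\]
where $H$ is a digraph on $\{1,\dots,l\}$ without repeated edges and with no
edge between the \emph{roots} $1,\dots,m$. For example, $V$ is a rooted
density. The class is closed under products and under substituting $\bot$ or
$\top$ for a root. It is also closed under multiplying by distinct factors
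$W(x_i,x_j)$ and then integrating out at least one variable of each factor.

If $H$ has a directed cycle, then $\prod_{ij\in H}W(x_i,x_j)=0$. Otherwise, by
\eqref{kernel}, the product is unchanged when $H$ is replaced by its transitive
closure. Hence a rooted density with no roots is a fixed linear combination of
the numbers $t(Q,\Pi_W)$.

\begin{lemma}\label{Lcont}
For any parameters $(F,c)$, the action $A(W)$ depends only on $\Pi_W$ and is
continuous on $\mathcal P_\infty$.
\end{lemma}

\begin{proof}
If $F$ is replaced by a polynomial, then $R(w;x,y)$ and $R(x;x,y)$ are rooted
densities, and $A(W)$ is a linear combination of densities $t(Q,\Pi_W)$.
Uniform approximation of $F$ by polynomials approximates $A(W)$ uniformly
in~$W$.
\end{proof}

\begin{lemma}\label{Lmink}
Let $x<y$ in $\R^d$, and let $z$ be uniform in the interval between them. Then
$\E z=(x+y)/2$ and, for $\xi,\zeta\in\R^d$,
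\begin{equation}\label{cov}
 \Cov\bigl(\ip{\xi,z},\ip{\zeta,z}\bigr)
 =\frac{(d+2)\ip{\xi,y-x}\ip{\zeta,y-x}-d\,q(y-x)\ip{\xi,\zeta}}
 {4(d+1)(d+2)}.
\end{equation}
The kernel $W_d$ satisfies the barycentre law with $F(v)=v^{2/d}$ if and only
if $c=d/(2d+4)$.
\end{lemma}

\begin{proof}
By Lorentz invariance and scaling, take $y=-x=e/2$. The variable $1-2|z_0|$ has
density $d\,u^{d-1}$ on $[0,1]$, and given $z_0$ the other coordinates are
uniform in a ball of radius $\frac12-|z_0|$. With $\kappa=1/(4(d+1)(d+2))$ this
gives $\E z_0^2=2\kappa$ and $\E z_i^2=d\kappa$ for $i\ge1$. The first moments
and the mixed second moments vanish by symmetry, and \eqref{cov} follows.

For general $x,y$ and $m=(x+y)/2$, we thus have
$\E q(z-m)=-\frac{d-2}{4(d+2)}q(y-x)$. Moreover,
\[
 \E q(z-w)=\tfrac12q(x-w)+\tfrac12q(y-w)-\tfrac14q(y-x)+\E q(z-m).
\]
Since $\gs(u,v)=q(v-u)$ for $u\le v$, where $\bot=0$ and $\top=e$, this proves
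the last claim.
\end{proof}

The two lemmas prove the ``if'' part of Theorem~\ref{T1}.

\section{Random chains}\label{Schains}

In Sections~\ref{Schains}--\ref{Slorentz}, $W$ satisfies the barycentre law. We
put
\[
 G=F^{-1},\qquad b=\tfrac12-c,\qquad a_k=k+\frac cb\,k(k-1).
\]
In this section $K$ denotes constants depending only on $c$. Statements about
$w,x,y$ hold almost everywhere in the sense of Definition~\ref{Dlaw}. By
Fubini's theorem, the random points below a.s.\ avoid the exceptional sets. If
the law holds without exceptions, then so do the conclusions.

Taking $w=x$ in \eqref{law1} gives $\int\gs(x,z)\dd\mu_{xy}(z)=b\,\gs(x,y)$.
The integrand is at most $\gs(x,y)$, so
\begin{equation}\label{fat}
 \mu_{xy}\bigl\{z:\gs(x,z)\ge\tfrac b2\gs(x,y)\bigr\}\ge\tfrac b2.
\end{equation}

With $z_0=x$ and $z_n=y$, let
\[
 C_n(x,y)=\int_{S^{n-1}}\prod_{i=1}^nW(z_{i-1},z_i)
 \dd\mu(z_1)\cdots\dd\mu(z_{n-1}).
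\]
Thus $C_1=W$ and $C_2=V$. By \eqref{fat} and induction, $C_n(x,y)>0$ whenever
$x\ll y$. The \emph{random $n$-step chain} from $x$ to $y$ is the sequence
$(z_0,\dots,z_n)$ whose density is the integrand divided by $C_n(x,y)$. Given
all points except those strictly between $z_i$ and $z_j$, the sequence
$(z_i,\dots,z_j)$ is a random $(j-i)$-step chain. In particular, given the
other points, $z_j$ has distribution $\mu_{z_{j-1}z_{j+1}}$. The barycentre law
therefore makes the chain behave like a harness in the sense of Hammersley
\cite{H}.

\begin{lemma}\label{Lmean}
For the random $n$-step chain from $x$ to $y$,
\begin{equation}\label{mean}
 \E\gs(z_i,z_j)=\frac{a_{j-i}}{a_n}\,\gs(x,y),\qquad0\le i\le j\le n.
\end{equation}
If $w\preceq x$, then $\E(\gs(w,z_j)-\gs(x,z_j))$ is an affine function of $j$,
and dually.
\end{lemma}

\begin{proof}
Let $m(i,j)=\E\gs(z_i,z_j)$. For $i<j<n$, \eqref{law1} gives
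\begin{equation}\label{rec}
 m(i,j+1)-2m(i,j)+m(i,j-1)=2c\,m(j-1,j+1).
\end{equation}
The case $i=j-1$ and its dual give $m(j-1,j)=b\,m(j-1,j+1)=m(j,j+1)$. Hence all
$m(j-1,j)$ have a common value $m_1$, and the right side of \eqref{rec} equals
$2cm_1/b$. Thus $m(i,j)=a_{j-i}m_1$, and $m(0,n)=\gs(x,y)$ determines $m_1$.
For the last statement, \eqref{law1} for $w$ and for $x$ shows that the second
differences vanish.
\end{proof}

The next lemma is the key step. It shows that large steps are rare.

\begin{lemma}\label{Ljump}
There is a sequence $N_m\to\infty$, depending only on $F$, with the following
property. For all $\eps,\eta\in(0,1)$, the random $n$-step chain satisfies
\[
 n\P\bigl(\gs(x,y)-\gs(x,z_{n-1})>\eta\bigr)\to0\qquad\text{as }m\to\infty,
\]
uniformly in $x\ll y$ and $\eps N_m\le n\le N_m$.
\end{lemma}

\begin{proof}
Let $n$ be large, and put $\delta=\gs(x,y)-\gs(x,z_{n-1})$ and
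$Y=\gs(z_{n-2},y)$. Condition on $z_{n-1}$. By the dual part of
Lemma~\ref{Lmean}, the conditional mean of $\gs(z_j,y)-\gs(z_j,z_{n-1})$ is
affine in $j\le n-1$. It equals $\delta$ at $j=0$ and is non-negative at
$j=n-1$. Hence $\E(Y\mid z_{n-1})\ge\delta/n$, and so
\begin{equation}\label{j1}
 \E\bigl(Y\ind{Y\ge\eta/2n}\bigr)\ge\frac{\eta}{2n}\P(\delta>\eta).
\end{equation}

Next, let
\[
 \omega=\frac{C_3(z_{n-2},y)}{C_2(z_{n-2},y)}
 =\int V(z_{n-2},z)\dd\mu_{z_{n-2}y}(z).
\]
By \eqref{fat},
\begin{equation}\label{j2}
 \tfrac b2G(bY/2)\le\omega\le G(Y).
\end{equation}
The density of $z_{n-2}$ is proportional to $C_{n-2}(x,\cdot)C_2(\cdot,y)$.
Weighting it by $\omega$ therefore gives the distribution of $z_{n-2}$ in the
$(n+1)$-step chain. By \eqref{mean} for that chain,
\begin{equation}\label{j3}
 \E(Y\omega)=\frac{a_3}{a_{n+1}}\gs(x,y)\E\omega\le\frac{K_0}{n^2}\E\omega,
\end{equation}
where $K_0$ depends only on $c$.

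We bound $\E\omega$ in two ways. By \eqref{j3}, the event $Y>2K_0/n^2$
contributes at most half of $\E\omega$, so $\E\omega\le2G(2K_0/n^2)$ by
\eqref{j2}. Further, for every $1\le i\le n$,
\[
 \E\omega=C_{n+1}(x,y)/C_n(x,y)=\E V(z_{i-1},z_i).
\]
These $n$ intervals are disjoint, so $\E\omega\le1/n$. Combining these bounds
with \eqref{j1}--\eqref{j3}, we obtain
\[
 n\P(\delta>\eta)\le\frac K\eta\cdot
 \frac{\min\{G(2K_0/n^2),1/n\}}{G(b\eta/4n)}.
\]
If $\eps N\le n\le N$ and $N$ is large, this is at most $K\theta(N)/(\eps\eta)$,
where
\[
 \theta(N)=\frac{\min\{G(N^{-3/2}),1/N\}}{G(N^{-5/4})}.
\]

It remains to show that $\liminf\theta(N)=0$ as $N\to\infty$ through the reals.
Otherwise there is $\theta_0>0$ such that $G(u^{6/5})\ge\theta_0G(u)$ and
$G(u)\le u^{4/5}/\theta_0$ for all small $u$. For $u_j=u^{(6/5)^j}$, this gives
$\theta_0^{j+1}G(u)\le u_j^{4/5}$ for all $j$. This is impossible, since
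$G(u)>0$ and $u_j$ decreases doubly exponentially.
\end{proof}

\begin{lemma}\label{Lconc}
Fix $\eps\in(0,1)$. For the random $n$-step chain, with $t=k/n$,
\[
 \gs(w,z_k)-\bigl((1-t)\gs(w,x)+t\gs(w,y)-t(1-t)\gs(x,y)\bigr)\to0
\]
in $L^2$ as $m\to\infty$, uniformly for $w\preceq x$, $\gs(x,y)\ge\eps$ and
$\eps N_m\le k\le n\le N_m$. The dual statement holds with the same sequence
$N_m$.
\end{lemma}

\begin{proof}
For $z\succeq x$, let $f(z)=\gs(x,z)$ and $g(z)=\gs(w,z)-\gs(x,z)-\gs(w,x)$.
Then $|f|,|g|\le1$, and $f$ and $f+g$ are increasing. Apply Lemma~\ref{Lmean}
conditionally on $z_j,\dots,z_n$. It shows that $f(z_j)/a_j$ and $g(z_j)/j$ are
martingales as $j$ decreases from $n$. Since $a_k/a_n=t^2+O(1/n)$, the mean of
the expression in the lemma tends to $0$. Write
$\Delta_jh=h(z_j)-h(z_{j-1})$. Orthogonality of martingale differences gives
\begin{equation}\label{var}
 \Var h(z_k)\le\sum_{j=k+1}^n\E(\Delta_jh)^2,\qquad h\in\{f,g\}.
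\end{equation}
Moreover, $\Delta_jf\ge0$ and $|\Delta_jg|\le\Delta_jg+2\Delta_jf$, so the
martingale property also gives
\begin{equation}\label{l1}
 \E\bigl(|\Delta_jh|\bigm|z_j\bigr)\le K/j,\qquad h\in\{f,g\}.
\end{equation}

By \eqref{l1}, and Lemma~\ref{Ljump} for the chain from $x$ to $z_j$, we have
$j\E(\Delta_jf)^2\le K\eta+o(1)$ for every fixed $\eta$, uniformly in
$k<j\le n$. Hence $\Var f(z_k)\to0$. In particular,
$\P(f(z_j)<\eps^3/2)\to0$ uniformly in $j\ge k$.

For $g$, note that \eqref{law1} gives $g(z)=2\int g\dd\mu_{xz}$ when $x\ll z$.
Further, $\mu_{xz_j}\ge r_j\mu_{xz_{j-1}}$, where
$r_j=G(f(z_{j-1}))/G(f(z_j))$. Thus $|\Delta_jg|\le4(1-r_j)$. Given $\eta'>0$,
uniform continuity of $G$ therefore yields $\eta>0$ such that
$|\Delta_jg|\le\eta'$ whenever $f(z_j)\ge\eps^3/2$ and $\Delta_jf\le\eta$. By
\eqref{l1},
\[
 j\E(\Delta_jg)^2\le K\eta'+K\P\bigl(f(z_j)<\eps^3/2\bigr)
 +4j\P(\Delta_jf>\eta)=K\eta'+o(1).
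\]
Hence $\Var g(z_k)\to0$ too, by \eqref{var}.
\end{proof}

\section{Segments}\label{Ssegments}

We next remove the exceptional null sets. For this we use the neighbourhood
metric, as Lov\'asz and Szegedy \cite{LStop} did for graphons.

\begin{lemma}\label{Lpure}
There are a compact metric space $(\bar X,\rho)$ with distinguished points
$\bot,\top$, a Borel probability measure $\mu$ on $\bar X$, and a continuous
$V:\bar X^2\to[0,1]$ such that the following hold, where $x\ll y$ means
$V(x,y)>0$.
\begin{enumerate}
\item The relation $\ll$ is a strict partial order,
$V(x,y)=\mu\{z:x\ll z\ll y\}$, and $V(\bot,\top)=1$.
\item The kernel $\ind{x\ll y}$ represents $\Pi_W$, and it satisfies
\eqref{law1}--\eqref{law2} without exceptions.
\item If $x\ll y$, then
$\rho(x,y)=V(\bot,y)-V(\bot,x)+V(x,\top)-V(y,\top)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lcont} we may take $S=[0,1]$, so that $L^1(S)$ is separable. Let
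$\chi_\eta(u)=\min\{1,u/\eta\}$. We first show that, for $\hmu$-a.e.\ $x$,
\begin{equation}\label{thin}
 \|W(x,\cdot)-\chi_\eta(\gs(x,\cdot))\|_1\le\tau(\eta),
\end{equation}
where $\tau$ does not depend on $x$ and $\tau(\eta)\to0$ as $\eta\to0$. The left
side is at most $\int W(x,s)\ind{\gs(x,s)<\eta}\dd\mu(s)$. Put
$\gs_0=\gs(x,\top)$. If $\gs_0\le2\sqrt\eta$, this integral is at most
$G(2\sqrt\eta)$. Otherwise, let $t=\eta^{1/4}$. Lemma~\ref{Lconc} and its dual,
for chains from $x$ to $\top$, give points $z$ with
$\gs(x,z)>t^2\gs_0/2>\eta$ and with $\gs(z,\top)$ arbitrarily close to
$(1-t)^2\gs_0$. Every $s\succ z$ has $\gs(x,s)>\eta$ and $W(x,s)=1$. Hence the
integral is at most $G(\gs_0)-G((1-t)^2\gs_0)$, and \eqref{thin} follows by
uniform continuity of $G$.

Map $S\cup\{\bot,\top\}$ into $L^1\times L^1$ by
$\iota(x)=(W(\cdot,x),W(x,\cdot))$. Let $\bar X$ be the support of the image of
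$\hmu$, and let $\rho$ be the sum of the two $L^1$ distances. Write
$x=(x^-,x^+)$ for $x\in\bar X$, and put $V(x,y)=\int x^+y^-\dd\mu$ and
$\gs=F(V)$. These functions are continuous and agree with the old ones on the
image of $\iota$. By continuity, \eqref{thin} extends to
\begin{equation}\label{thin2}
 \|x^+-\chi_\eta(\gs(x,\iota(\cdot)))\|_1\le\tau(\eta),\qquad x\in\bar X.
\end{equation}
The function $V(x,\iota(\cdot))$ is the image of $x^+$ under the integral
operator with kernel $W$, which is compact on $L^2$. Since $\chi_\eta\circ F$
is uniformly continuous, \eqref{thin2} shows that $\{x^+:x\in\bar X\}$ is
totally bounded in $L^1$. The same holds for $x^-$, so $\bar X$ is compact.

Letting $\eta\to0$ in \eqref{thin2}, we get $x^+(s)=\ind{x\ll\iota(s)}$ for
a.e.\ $s$, and dually. Give $\bar X$ the image of $\mu$. Then the formula for
$V$ in (i) holds, and $\ind{x\ll y}$ represents $\Pi_W$. The relation $\ll$ is
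open. Hence the identity $V(x,x)=0$, the inequality $V(x,z)\ge V(x,y)$ for
$y\ll z$, and the barycentre law all extend by continuity from typical points
to all points. This proves (i) and (ii). Finally, $x\ll y$ implies
$x^-\le y^-$ and $y^+\le x^+$, which gives (iii).
\end{proof}

From now on we work on $X=\{\bot,\top\}\cup\{x\in\bar X:\bot\ll x\ll\top\}$,
which has measure $1$. Here $\prec$ and $\ll$ coincide, and the results of
Section~\ref{Schains} hold without exceptions.

\begin{definition}\label{Dseg}
Let $x\ll y$. A \emph{segment} from $x$ to $y$ is a continuous path
$\gamma:[0,1]\to X$ with $\gamma_0=x$ and $\gamma_1=y$ such that:
\begin{enumerate}
\item $\gs(\gamma_s,\gamma_t)=(t-s)^2\gs(x,y)$ for $s\le t$;
\item if $w\preceq\gamma_r$, then $\gs(w,\gamma_t)-t^2\gs(x,y)$ is affine in
$t\in[r,1]$;
\item if $w\succeq\gamma_r$, then $\gs(\gamma_t,w)-t^2\gs(x,y)$ is affine in
$t\in[0,r]$.
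\end{enumerate}
\end{definition}

\begin{lemma}\label{Lseg}
Any $x\ll y$ in $X$ are joined by a segment.
\end{lemma}

\begin{proof}
Take the random chain from $x$ to $y$ with $n=\lfloor N_m\rfloor$ steps, and let
$Z_t=z_{\lfloor tn\rfloor}$. Fix rationals $0\le r<t<1$ and put
$u=(t-r)/(1-r)$. By the dual of Lemma~\ref{Lconc},
$\gs(Z_r,y)\to(1-r)^2\gs(x,y)$ in probability. Now apply Lemma~\ref{Lconc} to
the chain from $Z_r$ to $y$. It shows that $\gs(Z_r,Z_t)\to(t-r)^2\gs(x,y)$ and
that, for each fixed $w\in X$,
\[
 \ind{w\ll Z_r}\bigl(\gs(w,Z_t)-(1-u)\gs(w,Z_r)-u\gs(w,y)
 +u(1-u)\gs(Z_r,y)\bigr)\to0,
\]
both in probability. The dual statements hold too.

Restrict $w$ to a countable dense subset of $X$. Along a subsequence, all these
countably many limits hold a.s., and we fix a realization for which they do.
By compactness, $Z_t\to\gamma_t\in\bar X$ for every rational $t$ along a further
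subsequence. Since $\gs$ is continuous and $\ll$ is open, (i)--(iii) of
Definition~\ref{Dseg} hold for rational parameters and all $w\in X$. (The case
$w=\gamma_r$ follows from (i).) Taking $w=\bot$ and $w=\top$, we see from
Lemma~\ref{Lpure}(iii) that $\gamma$ is uniformly continuous. Its continuous
extension to $[0,1]$ satisfies (i)--(iii), again by continuity and openness.
It lies in $X$, because $x\ll\gamma_t\ll y$ for $0<t<1$.
\end{proof}

\section{The Lorentzian structure}\label{Slorentz}

Let $X'=X\setminus\{\bot\}$ and $\ell(p)=\gs(\bot,p)$. For each $p\in X'$, fix
a segment from $\bot$ to $p$ and denote it by $s\mapsto s\cdot p$. For
$p,z\in X'$, the set $\{s:s\cdot p\ll z\}$ is a relatively open interval in
$[0,1]$ that contains $0$. On this interval,
\begin{equation}\label{B}
 \gs(s\cdot p,z)=\ell(z)-2sB(p,z)+s^2\ell(p)
\end{equation}
for a unique number $B(p,z)$, and $B(p,z)\ge0$ by monotonicity. If the interval
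is not all of $[0,1]$, then the left side tends to $0$ at its right endpoint.
Hence
\begin{equation}\label{order}
 p\ll z\iff\ell(z)-2sB(p,z)+s^2\ell(p)>0\text{ for all }s\in[0,1].
\end{equation}
Put $B(\bot,\cdot)=B(\cdot,\bot)=0$. Letting $s\to1$ in \eqref{B} gives
\begin{equation}\label{polar}
 2B(p,z)=\ell(p)+\ell(z)-\gs(p,z),\qquad p\preceq z.
\end{equation}
Call a function on $X$ \emph{affine} if it is affine along every segment.

\begin{lemma}\label{LB}
The function $B$ is symmetric, and affine in each variable.
\end{lemma}

\begin{proof}
Fix $p\in X'$. Given $u\in X'$, choose $s>0$ with $s\cdot p\ll u$. Then
\begin{equation}\label{Bloc}
 2sB(p,z)=\gs(\bot,z)-\gs(s\cdot p,z)+s^2\ell(p)
\end{equation}
for all $z\succeq u$ and all $z$ near $u$. Hence $B(p,\cdot)$ is continuous on
$X'$, and it is affine along every segment that does not start at $\bot$. Along
a segment $\gamma$ from $\bot$, it is affine on $(0,1]$. By \eqref{Bloc} and
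\eqref{law1}, for $0<t<1$,
\[
 B(p,\gamma_t)=2\int B(p,z)\dd\mu_{\gamma_t\top}(z)-B(p,\top).
\]
As $t\downarrow0$, the sets $\{z:\gamma_t\ll z\}$ increase and their measures
tend to $1$. By monotone convergence, $\lim_{t\downarrow0}B(p,\gamma_t)$ is
therefore the same for all segments $\gamma$ from $\bot$. For
$\gamma_t=t\cdot p$ we have $B(p,\gamma_t)=t\ell(p)$, so the limit is $0$. Thus
$B(p,\cdot)$ is affine.

Suppose that $v\ll\top$ and that an affine function vanishes on
$\{w:v\ll w\}$. Then it vanishes everywhere, because every segment to $\top$
has a final part in this set. We use this twice.

First, let $0<s<1$. By \eqref{B} and \eqref{polar},
\begin{equation}\label{hom}
 B(s\cdot p,w)=sB(p,w)
\end{equation}
for $w\gg s\cdot p$, and hence for all $w$.

Secondly, let $\bot\ll u\ll v\ll\top$, and let $m=\gamma_{1/2}$ for a segment
$\gamma$ from $u$ to $v$. By \eqref{polar} and Definition~\ref{Dseg},
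$B(m,w)=\frac12B(u,w)+\frac12B(v,w)$ for $w\gg v$, and hence for all $w$.
Consequently,
\[
 \ell(m)=B(m,m)=\tfrac14\bigl(\ell(u)+\ell(v)+B(u,v)+B(v,u)\bigr).
\]
On the other hand, $\ell(m)=\frac12\ell(u)+\frac12\ell(v)-\frac14\gs(u,v)$ by
Definition~\ref{Dseg}(ii). Together with \eqref{polar}, this gives
$B(v,u)=B(u,v)$.

For general $p,z\in X'$, apply this to $v=\frac12\cdot z$ and $u=s\cdot p$ with
$s$ small. By \eqref{hom} and affinity in the second variable,
$B(p,z)=B(z,p)$.
\end{proof}

Let $\gf(p)=B(p,\cdot)$, and let $E$ be the vector space spanned by these
functions. By Lemma~\ref{LB}, the formula $\ip{\gf(p),f}=f(p)$ defines a
non-degenerate symmetric bilinear form on $E$, and $\gf$ maps each segment
affinely onto a line segment. Write $q(\xi)=\ip{\xi,\xi}$ and $e=\gf(\top)$.
Then $\gf(\bot)=0$, $q(e)=1$, and by \eqref{polar},
\begin{equation}\label{iso}
 \gs(p,z)=q\bigl(\gf(z)-\gf(p)\bigr),\qquad p\preceq z.
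\end{equation}
We do not yet know that $E$ has finite dimension.

\begin{lemma}\label{Lsign}
The form $q$ is negative definite on $e^\perp$. Moreover, for $p,z\in X$,
\[
 p\ll z\iff\gf(z)-\gf(p)\in\Lambda:=\{\xi:q(\xi)>0,\ \ip{\xi,e}>0\}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the set of positive multiples of the vectors $\gf(p)$,
$p\in X'$. Given $p,z\in X'$, there is a segment from $s\cdot p$ to $z$ for
small $s>0$. Hence $\Lambda_0$ is convex. Next, choose $t>0$ with
$\ell(t\cdot z)<\ell(p)$. Then $p\not\ll t\cdot z$, so the polynomial in
\eqref{order} for this pair has a real root. Its discriminant gives
\begin{equation}\label{rcs}
 \ip{\xi,\zeta}^2\ge q(\xi)q(\zeta)>0,\qquad\xi,\zeta\in\Lambda_0.
\end{equation}

Let $E_0$ be the span of finitely many vectors in $\Lambda_0$, and let $\xi$ be
their sum. Then $\xi$ is an interior point of $\Lambda_0\cap E_0$ in $E_0$. If
$\zeta\in E_0$ is orthogonal to $\xi$, then \eqref{rcs} for $\xi$ and
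$\xi+\eps\zeta$ gives $q(\zeta)\le0$. Hence $E$ has no two-dimensional positive
definite subspace, and so $q\le0$ on $e^\perp$. Since the form is
non-degenerate, it is negative definite on $e^\perp$.

It follows that $\Lambda$ is a convex cone. It contains $\Lambda_0$, by
\eqref{rcs} and $B\ge0$. For $p,z\in X'$, the path $\gf(z)-s\gf(p)$ starts in
$\Lambda$ and can leave $\Lambda$ only through a point where $q=0$. Thus $q$ is
positive along the path for $0\le s\le1$ if and only if its endpoint lies in
$\Lambda$, and \eqref{order} gives the claim. The cases where $p$ or $z$ is
$\bot$ are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
It remains to identify the dimension and the measure. Give $E$ the Euclidean
norm $|\xi|^2=2\ip{\xi,e}^2-q(\xi)$. The set $D=\Lambda\cap(e-\Lambda)$ is
bounded, open and convex, and it contains
$Z:=\gf(X\setminus\{\bot,\top\})$. For $\xi\in D$ and $0<r<1$, let
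$D_r(\xi)=(1-r)\xi+rD$; this is a neighbourhood of $\xi$ in $D$. Put
$H(r)=G(r^2)$.

If $\xi=\gf(p)\in Z$, then $(1-r)\xi$ and $(1-r)\xi+re$ are images of points on
segments from $\bot$ to $p$ and from $p$ to $\top$. By Lemma~\ref{Lsign}, the
interval between these two points is $\gf^{-1}(D_r(\xi))$. Hence \eqref{iso}
gives
\begin{equation}\label{unif}
 \mu\bigl(\gf^{-1}(D_r(\xi))\bigr)=H(r),\qquad\xi\in Z,\ 0<r<1.
\end{equation}

\emph{The dimension is finite.} Let $\gf(p_1),\dots,\gf(p_N)$ be linearly
independent. Replacing $p_i$ by suitable points $s_i\cdot p_i$, we may assume
that $p_1\ll\dots\ll p_N\ll\top$. By Lemma~\ref{Lseg} and induction on $j$,
every point in the convex hull of $0,\gf(p_1),\dots,\gf(p_j)$ is $\gf(u)$ for
some $u\preceq p_j$. Thus $Z$ contains an $N$-dimensional simplex. For small
$r$, this simplex contains at least a constant times $r^{-N}$ points $\xi$
whose sets $D_r(\xi)$ are disjoint. By \eqref{unif},
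\begin{equation}\label{pack}
 H(r)=O(r^N).
\end{equation}

For a lower bound, let $y=r\cdot\top$. If $\bot\ll z\ll y$, write
$\gf(z)=\alpha e+\zeta$ with $\zeta\perp e$. Then $\alpha+|\zeta|<r$ and
$\ell(z)=\alpha^2-|\zeta|^2$. Hence $\ell(z)\ge br^2/2$ implies
$\alpha-|\zeta|>br/2$, that is, $z\gg(br/2)\cdot\top$. By \eqref{fat},
\[
 H\bigl((1-b/2)r\bigr)\ge(b/2)H(r).
\]
Iterating, we see that $H(r)$ is bounded below by a fixed power of $r$ for
small $r$. Together with \eqref{pack}, this bounds $N$. Thus $d:=\dim E$ is
finite. We identify $(E,q,e)$ with the Minkowski space of Example~\ref{EM}, so
that $D=D_d$.

\emph{The measure is Lebesgue measure.} Let $\nu$ be the image of $\mu$ under
$\gf$, a probability measure on $D$. By \eqref{unif} and \eqref{pack} with
$N=d$, the upper density of $\nu$ with respect to $\lambda$ is finite
$\nu$-a.e. Hence $\nu$ is absolutely continuous
\cite[Theorem 2.12]{Mattila}. Since $\lambda(D_r(\xi))=r^d$, Lebesgue's
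differentiation theorem shows that $h=\lim_{r\to0}H(r)/r^d$ exists, and that
the density of $\nu$ equals $h$ at $\nu$-a.e.\ point. Thus $h>0$ and
$\nu=h\lambda|_T$ for some Borel set $T\subseteq D$.

The set $Z$ contains a $d$-dimensional simplex. By \eqref{unif} and the
differentiation theorem again, $\lambda$-a.e.\ point of this simplex is in $T$.
Taking $\xi$ in its interior, we find $r>0$ with $H(r)=hr^d$. For this $r$,
\eqref{unif} says that $D_r(\xi)\subseteq T$ up to a null set, for
\emph{every} $\xi\in Z$.

Every point of $D\cap\operatorname{supp}\nu$ is a limit of points of $Z$, and
therefore lies in one of these open sets $D_r(\xi)$. Hence
$D\cap\operatorname{supp}\nu$ is both open and closed in $D$. It therefore
equals $D$, and the sets $D_r(\xi)$ cover $D$. Consequently $T=D$ a.e., $h=1$
and $\nu=\lambda$.

Thus $\gf$ is measure preserving, and by Lemma~\ref{Lsign} it pulls $W_d$ back
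to $\ind{x\ll y}$. Hence $\Pi_W=\Pi_d$. Further, \eqref{unif} gives
$G(r^2)=r^d$, so $F(v)=v^{2/d}$. The value of $c$ follows from
Lemmas~\ref{Lcont} and~\ref{Lmink}.
\end{proof}

\begin{remark}\label{Rlocal}
The points $\bot$ and $\top$ serve only as a boundary condition. Suppose that
$x\ll y$, and that the law with the parameters \eqref{param} holds for
a.e.\ choice of points from the interval between $x$ and $y$, the endpoints
being given unit mass. Volumes in $(S,\mu_{xy})$ are the original volumes
divided by $V(x,y)$, with $x$ and $y$ in the roles of $\bot$ and $\top$. Hence
$W$ on $(S,\mu_{xy})$ represents $\Pi_d$.
\end{remark}

\section{Finite forcibility}\label{Sforce}

In this section the parameters are given by \eqref{param}. We first express the
Minkowski quadratic form by volumes, without extracting roots. For
$a\prec u\prec v\prec a'$, let
\[
 \mathbf V(a,u,v,a')=\bigl(V(a,u),V(a,v),V(u,v),V(u,a'),V(v,a')\bigr).
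\]

\begin{lemma}\label{Lpoly}
For each $d$ there is a polynomial $\Phi$ in five variables such that, for all
$w,z\in\R^d$,
\[
 q(w-z)=\iint_{0<u<v<e}\Phi\bigl(\mathbf V(0,u,v,e)\bigr)\,
 q(w-u)^dq(z-v)^d\dd\lambda(u)\dd\lambda(v).
\]
\end{lemma}

\begin{proof}
The span $\mathcal H$ of the translates of $q^d$ has finite dimension, and is
therefore closed under differentiation. The wave operator satisfies
$\Box q^j=2j(2j+d-2)q^{j-1}$, so $\mathcal H$ contains $q$, the coordinate
functions and the constants. Hence $q(w-z)\in\mathcal H\otimes\mathcal H$. This
space is spanned by the polynomials $q(w-u)^dq(z-v)^d$ with $(u,v)$ in any
non-empty open set, for example $\{0<u<v<e\}$.

Let $g_{u,v}$ be the average of $q(w-u)^dq(z-v)^d$ over the compact group of
Lorentz transformations fixing $e$, acting simultaneously on $w$ and $z$. Since
$q(w-z)$ is invariant, it belongs to the span $L$ of the $g_{u,v}$. The vector
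$\mathbf V=\mathbf V(0,u,v,e)$ determines the Gram matrix of $u,v,e$, and hence
the orbit of $(u,v)$. Thus $g_{u,v}$ is a bounded continuous function of
$\mathbf V$.

The integrals $\iint\Phi(\mathbf V)g_{u,v}\dd\lambda\dd\lambda$ form a subspace
of $L$. If a linear functional $\psi$ vanishes on this subspace, then
$\psi(g_{u,v})$ is orthogonal to all polynomials in $\mathbf V$, and so is
zero. Hence the subspace is all of $L$. Finally, the averaging can be omitted
in the integral, because $\mathbf V$ and the measure are invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $d\le2$, $F$ is a polynomial, so $A_d$ is a linear combination of densities
and Theorem~\ref{T1} applies directly. For $d=2$, each term of $R$ has two
integration variables besides the roots. Hence \eqref{action} involves at most
$3+2\cdot2=7$ points.

Let $d\ge3$, and let $W$ have the same densities as $W_d$ for $|Q|\le k$. We use
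the standard sum-of-squares argument, \emph{cf.}\ \cite{LSff}. Suppose that a
rooted density $f$, computed in $W_d$, vanishes a.e.\ on the set where
$x_i\prec x_j$ for all edges $ij$ of some digraph $H$ on the roots. Then
$\int f^2\prod_{ij\in H}W_d(x_i,x_j)=0$. This is a linear relation between
densities, so for large $k$ the same statement holds in $W$. We transfer
finitely many identities in this way.

\emph{Step 1. A signed version of $\gs$.} For $a\ll a'$ in $S$ and
$w,z\succ a'$, where $w$ or $z$ may be $\top$, define
\begin{multline*}
 \ts(w,z)=V(a,a')^{-6}\iint W(a,u)W(u,v)W(v,a')\\
 \times\Phi\Bigl(\frac{\mathbf V(a,u,v,a')}{V(a,a')}\Bigr)
 V(u,w)^2V(v,z)^2\dd\mu(u)\dd\mu(v).
\end{multline*}
This is a rooted density divided by a power of $V(a,a')$. For $W_d$,
Lemma~\ref{Lpoly}, Lorentz invariance and scaling give
$\ts(w,z)=q(w-z)/\gs(a,a')$. Given points $p_0,\dots,p_3\succ a'$, put, for
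$1\le i,j\le3$,
\[
 f_i(z)=\ts(p_0,z)-\ts(p_i,z),\qquad
 \Gamma_{ij}=\ts(p_0,p_i)+\ts(p_0,p_j)-\ts(p_i,p_j).
\]
The following hold in $W_d$, for points above $a'$.
\begin{enumerate}
\item[(a)] $\ts$ is symmetric, and $V(a,a')^2\,\ts(x,y)^d=V(x,y)^2$ for
$x\preceq y$.
\item[(b)] \eqref{law1} and \eqref{law2} hold with $\ts$ in place of $\gs$.
\item[(c)] If $x\ll y$, then the covariance of $f_i$ and $f_j$ under
$\mu_{xy}$ is
\[
 \frac{(d+2)(f_i(y)-f_i(x))(f_j(y)-f_j(x))-2d\,\ts(x,y)\Gamma_{ij}}
 {4(d+1)(d+2)}.
\]
\item[(d)] If $x\ll y$, then
$\int(\det\Gamma)^2\dd\mu_{xy}^4(p_0,\dots,p_3)=\kappa_1\ts(x,y)^6$, where
$\kappa_1>0$ depends only on $d$.
\end{enumerate}
Here (c) is \eqref{cov}, and (d) follows by scaling; $\kappa_1>0$ because three
generic vectors have a non-singular Gram matrix when $d\ge3$. Scaling also
gives
\begin{enumerate}
\item[(e)] $C_4(\bot,x)=\kappa_2V(\bot,x)^3$ for all $x$, with $\kappa_2>0$.
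\end{enumerate}
After multiplication by powers of $V(a,a')$ and $V(x,y)$, these are finitely
many identities between rooted densities. (The cases $x=y$ in (a), $w=x$ and
$w=y$ in (b), and those in which a point is $\top$, count as separate
identities.) We choose $k$ so that all of them, and their duals, hold a.e.\
in~$W$.

\emph{Step 2. The sign is constant.} Fix a typical pair $a\ll a'$. By (a),
$|\ts(x,y)|=\gs(x,y)/\gs(a,a')$ for a.e.\ $x\preceq y$ above $a'$. A covariance
matrix is positive semidefinite, and the first term in (c) is a matrix of rank
at most one. Hence, if $\ts(x,y)>0$ on a set of pairs $x\ll y$ of positive
measure, then for a.e.\ $p_0,\dots,p_3$ the symmetric matrix $\Gamma$ has at
most one positive eigenvalue. Similarly, if $\ts(x,y)<0$ on such a set, then
$\Gamma$ has at most one negative eigenvalue. If both signs occurred, we would
have $\det\Gamma=0$ a.e., contrary to (d).

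Thus $\ts$ is a non-zero constant multiple of $\gs$ on a.e.\ comparable pair
above $a'$. By (b), the barycentre law holds above $a'$. By
Remark~\ref{Rlocal}, $W$ on $(S,\mu_{x\top})$ represents $\Pi_d$ for
a.e.\ $x$ with $a'\prec x\ll\top$.

Let $S_0=\{x\in S:\bot\ll x\ll\top\}$. By (e), a.e.\ $x\in S_0$ lies above a
set of pairs $a\ll a'$ of positive measure. Using also the dual argument, we
conclude that the set
\[
 S_1=\{x\in S_0:W\text{ represents }\Pi_d\text{ on both }
 (S,\mu_{\bot x})\text{ and }(S,\mu_{x\top})\}
\]
has full measure in $S_0$.

\emph{Step 3. There is a single diamond.} The distribution of a rooted density
at independent random roots is determined by its moments, and hence by the
poset limit. Therefore, in every kernel representing $\Pi_d$, a.e.\ point has a
past and a future of positive measure, and a.e.\ two points have a common past
of positive measure. Write $I_x=\{s:s\prec x\}$. It follows that if
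$x\in S_1$, then a.e.\ point comparable to $x$ is in $S_1$, and
\begin{equation}\label{dir}
 \text{any two down-sets of positive measure in $I_x$ meet in positive measure.}
\end{equation}

By \eqref{dir}, the relation $\mu(I_x\cap I_y)>0$ is an equivalence relation on
$S_1$. The class of $x$ contains a.e.\ point comparable to $x$. Hence the
classes have positive measure, and there are countably many of them.

Let $T$ be a class, and let $x_1,x_2,\dots$ be independent random points of
$T$. Almost surely, a.e.\ point of $T$ is above some $x_i$. By \eqref{dir},
$x_1,\dots,x_j$ have a common strict lower bound $u_j\in T$. Then $W(u_j,s)=1$
for every $s$ above one of $x_1,\dots,x_j$, and $W(u_j,s)=0$ for
a.e.\ $s\notin T$. Hence $\mu_{u_j\top}\to\mu(\cdot\mid T)$ in total variation,
so $W$ on $T$ represents $\Pi_d$.

Finally, let $Q$ be the chain with three elements. Then
\[
 t(Q,\Pi_d)=t(Q,\Pi_W)=\int_{S_1}V(\bot,x)V(x,\top)\dd\mu(x)
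 =t(Q,\Pi_d)\sum_T\mu(T)^3.
\]
Thus one class has measure $1$, and $\Pi_W=\Pi_d$.
\end{proof}

\section{Finite posets}\label{Sfinite}

\begin{proof}[Proof of Theorem~\ref{T3}]
\ref{T3a}$\iff$\ref{T3b}$\iff$\ref{T3c}. Every subsequence of $(P_n)$ has a
further subsequence that converges to some $\Pi$. Along it, $A_d(P_n)\to
A_d(\Pi)$ by Lemma~\ref{Lcont}. Now apply Theorems~\ref{T1} and~\ref{T2}.

\ref{T3a}$\implies$\ref{T3d}. By \cite[Theorem 1.13]{J}, convergence to $\Pi_d$
implies convergence in the cut metric. That is, there are measure preserving
maps $\alpha_n$ and $\alpha_n'$ from a common probability space to $P_n$ and
$D_d$, such that the pull-backs $U_n$ and $U_n'$ of $W_{P_n}$ and $W_d$ satisfy
$\sup_{T,T'}|\int_{T\times T'}(U_n-U_n')|\to0$. Both functions are
$\{0,1\}$-valued, so
\[
 \|U_n-U_n'\|_1=\int(1-2U_n')(U_n-U_n').
\]
Approximating $W_d$ in $L^1$ by step functions, we see that this tends to $0$.
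(For graphons, this passage from cut distance to $L^1$ is due to Pikhurko
\cite{P}.)

Choose the points $\psi_n(x)$ independently, with the conditional distribution
of $\alpha_n'$ given $\alpha_n=x$. The expected proportion of pairs on which
the two orders disagree tends to $0$. The empirical integral of any bounded
continuous function has the correct mean and variance $O(1/|P_n|)$. Hence
suitable realizations satisfy \ref{T3d}.

\ref{T3d}$\implies$\ref{T3a}. Changing $o(|P_n|^2)$ relations changes each
density by $o(1)$. The claim then follows from weak convergence, because $W_d$
is continuous $\lambda^2$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Theorem~\ref{T3}, there is $\eta>0$ such that $A_d(P)\ge2\eta$ for all
sufficiently large posets $P\notin U$. By the same theorem and
Example~\ref{EM}, for every large $n$ some poset with $n$ elements has
$A_d(P)\le\eta$. There are at most $2^{n^2}$ partial orders on
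$\{1,\dots,n\}$. Hence
\[
 \P\bigl(P(n,d,\beta)\notin U\bigr)\le2^{n^2}e^{-\beta\eta n^2},
\]
and we may take $\beta_0=2/\eta$. The last statement follows by the
Borel--Cantelli lemma.
\end{proof}

\section{Further comments}\label{Sfurther}

If $(F,c)$ is not of the form \eqref{param} with $d$ an integer, then
Theorem~\ref{T1}, Lemma~\ref{Lcont} and compactness show that the action is
bounded away from zero on all finite posets. In particular, the law cannot hold
even approximately with a fixed fractional dimension. The excluded values of
$c$ have degenerate solutions: the total order satisfies the law with $c=0$ and
$F(v)=v$, and the kernel $W=0$ satisfies it with $c=\frac12$.

The standard estimators of the dimension of a causal set, due to Myrheim
\cite{Myrheim} and Meyer \cite{Meyer}, count chains. The next example shows
that chains do not suffice in Theorem~\ref{T2}, even if all of them are used.

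\begin{example}
The density in $\Pi_4$ of the chain with $k$ elements is
$12^k/((2k)!\,(2k+1)!)$, see \cite{Meyer}. The generating function of these
numbers is ${}_0F_3(;\frac12,1,\frac32;3z/4)$, an entire function of order
$1/4$. By a classical theorem of Laguerre, a function ${}_0F_m$ with positive
parameters has only negative real zeros. Hence the generating function equals
$\prod_{j\ge1}(1+\alpha_jz)$, with $\alpha_j>0$ and $\sum_j\alpha_j=1$. Give the
positive integers the masses $\alpha_j$ and the kernel $\ind{i<j}$. The chain
densities of this kernel are the elementary symmetric functions of the
$\alpha_j$. Thus a stack of antichains has exactly the same chain densities as
the four-dimensional Minkowski diamond.
\end{example}

Our proofs use compactness and give no rate of convergence, and we have not
estimated $k(d)$ for $d\ge3$.

\begin{problem}
Is the cut distance from $W_P$ to $W_d$ bounded by a constant times a power of
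$A_d(P)$? What is the smallest possible value of $k(4)$?
\end{problem}

\begin{problem}
Is there a local version of the barycentre law, with an error term for small
intervals, that characterizes curved Lorentzian manifolds among poset limits?
\end{problem}

\end{document}
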